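# A short proof of the mod $p$ classification for $\mathrm{GL}(m,D)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the classification of irreducible admissible mod $p$ representations of $\mathrm{GL}_m(D)$ in terms of supercuspidal ones, and of the equivalence of "supercuspidal" and "supersingular". The proof covers every $m$ and every division algebra $D$ over a non-archimedean local field. It uses no change of weight, no inversion of the Satake transform and no Bernstein relations. The irreducibility and admissibility of the generalized Steinberg representations are proved along the way.

## 1. Introduction

Let $F$ be a non-archimedean local field of residue characteristic $p$, let $D$ be a central division algebra of dimension $d^2$ over $F$, and put $G_n=\mathrm{GL}_n(D)$. Representations are smooth, over an algebraically closed field $C$ of characteristic $p$.

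Write $\sigma_1\times\dots\times\sigma_t$ for the representation induced from $\sigma_1\boxtimes\dots\boxtimes\sigma_t$ through the standard (block upper triangular) parabolic subgroup. For a character $\chi$ of $F^\times$, let $\chi_n$ be the character $\chi\circ\mathrm{Nrd}$ of $G_n$. For a standard parabolic subgroup $P\subset G_n$, put
$$\mathrm{St}_P(\chi)=\mathrm{Ind}_P^{G_n}\chi_n\Big/\sum_{P'\supsetneq P}\mathrm{Ind}_{P'}^{G_n}\chi_n .$$
An irreducible admissible representation is *supercuspidal* if it is not a subquotient of the parabolic induction of an irreducible admissible representation of a proper Levi subgroup.

Call a sequence $(\sigma_1,\dots,\sigma_t)$ *standard* if each $\sigma_i$ is one of the following, and adjacent terms of type (c) have different $\chi$:

- (a) a supercuspidal representation of some $G_n$ with $n>1$;
- (b) an irreducible admissible representation of $D^\times$ of dimension $>1$;
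- (c) a representation $\mathrm{St}_P(\chi)$ of some $G_n$.

**Theorem.**

1. *For every standard sequence, $\sigma_1\times\dots\times\sigma_t$ is irreducible and admissible.*
2. *Every irreducible admissible representation of $G_m$ is of this form, for a standard sequence that is unique up to isomorphism of its terms.*
3. *For $m\ge2$, an irreducible admissible representation of $G_m$ is supercuspidal if and only if it is supersingular.*

### Previous results

The theorem is due to Barthel and Livné [BL] for $\mathrm{GL}_2(F)$, and to Herzig [Her] for $\mathrm{GL}_m$ over a $p$-adic field. Abe [Abe] treated split groups. The statement above is the main result of Ly's thesis [Ly, Théorèmes 3.1.1, 3.1.2 and §3.15]. Ly proves it for $m\le3$, and for $d$ equal to $1$ or a prime assuming a conjecture on Satake transforms.

Abe, Henniart, Herzig and Vignéras [AHHV] proved the classification for all connected reductive groups. Their proof rests on three things:

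- a change of weight theorem, proved with the Bernstein relations in the pro-$p$ Iwahori Hecke algebra [AHHV, Ch. IV];
- a filtration theorem for compactly induced representations [AHHV, Ch. V];
- the irreducibility and admissibility of $\mathrm{St}_P$, taken from Große-Klönne [GK], Herzig [Her] and Ly [Ly, Ch. 2].

Abe, Herzig and Vignéras [AHerV] later found a simple proof of change of weight for split groups, and for quasi-split groups with most special parahoric subgroups. They state that they know no simple proof in general. The group $G_m$ is not quasi-split when $D\ne F$.

### What is new

The proof is new; the statement is not. The proof is specific to $G_m$. It avoids the first two ingredients above and proves the third.

Call an irreducible admissible representation an *atom* if its ordinary parts for all maximal proper parabolic subgroups vanish. The key step, Proposition 2, shows directly that an atom which is not a character cannot embed in a proper parabolic induction. It uses one $2\times2$ matrix identity and a sorting argument on a cycle. An induction on $m$ then shows that irreducible admissible representations correspond bijectively to words in atoms. Proposition 2 also gives supersingularity.

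Beyond textbook facts and the braid relations, parts 1 and 2 use only the adjunction between parabolic induction and ordinary parts (Input A). Part 3 also uses the formal properties of the Satake transform and the injectivity of one canonical intertwiner (Input B). Both inputs precede the classification and are also used in [Ly] and [AHHV].

Several ideas are borrowed. Lemma 1 follows Vignéras [V1]. Lemmas 3 and 4 are modelled on the supersingular characters and the central elements of the pro-$p$ Iwahori Hecke algebra, studied by Ollivier [Oll] and Vignéras [V3]. Computing ordinary parts along Bruhat cells goes back to Emerton [Em]. Lemma 7 applies the algorithm of Ash and Rudolph [AR] to obtain an embedding of the kind used in [GK]. The formula for ordinary parts in Proposition 10 was deduced from the classification in [AHenV]; here it is used to prove the classification.

## 2. Traces and atoms

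Let $\mathfrak o$ be the ring of integers of $D$ and $\kappa$ its residue field. Choose a uniformizer $\varpi$ with $\varpi_F:=\varpi^d\in F$. Put $G=G_m$ and $K=\mathrm{GL}_m(\mathfrak o)$. Let $I\subset K$ be the pro-$p$ group of matrices that are upper unipotent modulo $\varpi$. Let $B$, $\bar B$, $\bar U$ and $W$ be the groups of upper triangular, lower triangular, lower unipotent and permutation matrices. The *root groups* are $U_{ab}=1+DE_{ab}$ for $a\neq b$.

For a nonempty proper subset $S\subset\{1,\dots,m\}$, let
$$\bar N_S=\prod_{a\notin S,\ b\in S}U_{ab}.$$
Let $z_S$ be the diagonal matrix with entries $\varpi_F^{-1}$ on $S$ and $1$ elsewhere. The group $\bar N_S$ is abelian, and conjugation by $z_S$ contracts it. For $S=\{1,\dots,k\}$ we write $\bar N_k$ and $z_k$. Let $Q_k$ be the standard parabolic subgroup with Levi subgroup $L_k=G_k\times G_{m-k}$. Its opposite is $L_k\bar N_k$.

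Parabolic induction is exact and transitive, and it preserves admissibility. We also use the following standard facts.

**(F1)** A nonzero representation of a pro-$p$ group has a nonzero fixed vector. Hence a nonzero admissible representation has an irreducible subrepresentation, and Schur's lemma holds for irreducible admissible representations.

**(F2)** The irreducible admissible representations of a product $G'\times G''$ of our groups are exactly the $\sigma'\boxtimes\sigma''$ with irreducible admissible factors, and the factors are unique. Indeed, by Schur's lemma $X\mapsto\sigma'\boxtimes X$ identifies representations of $G''$ with $\sigma'$-isotypic representations of the product. An irreducible admissible representation of the product is isotypic, because its invariants under an open pro-$p$ subgroup of $G''$ form a nonzero admissible representation of $G'$.

**(F3)** Every character of $G_n$ is $\chi_n$ for a unique $\chi$. For $n\ge2$, the root groups generate a normal subgroup with abelian quotient.

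Let $N$ be an abelian product of root groups and $V$ a representation of $N$. Define
$$O_N(V)=\varinjlim_{N_0}V^{N_0}.$$
Here $N_0$ runs over the compact open subgroups of $N$, and for $N_0\subset N_1$ the transition map is the *trace* $\sum_{u\in N_1/N_0}u$. The functor $O_N$ is left exact and commutes with direct sums. It has two further evident properties.

**(O1)** If $N\neq1$ acts trivially on $V$, then $O_N(V)=0$, because all indices are powers of $p$.

**(O2)** If $N=N'\times N''$ and $O_{N'}(V)=0$, then $O_N(V)=0$.

Write $O_k=O_{\bar N_k}$. It takes representations of $L_k\bar N_k$ to representations of $L_k$.

**Definition.** An *atom* of $G_m$ is an irreducible admissible representation $\pi$ with $O_k(\pi)=0$ for all $0<k<m$. An atom is *cuspidal* if it is not a character.

All characters are atoms, and so are all irreducible admissible representations of $D^\times$.

**Input A** ([Em], [V2]; see [Hau, §1 and §2.2] for these statements over any $F$). *The ordinary part functor for $L_k\bar N_k$ preserves admissibility and is right adjoint to $\mathrm{Ind}_{Q_k}^G$ on admissible representations. For admissible $\pi$, its underlying space is the localization of $\pi^{N_0}$ at the Hecke operator of $z_k$, that is, $O_k(\pi)$.*

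We need only one consequence, which follows using (F1) and (F2): *an irreducible admissible representation that is not an atom is a quotient of some $\sigma'\times\sigma''$ with $\sigma',\sigma''$ irreducible admissible.*

**Lemma 1.** *Let $P$ be a standard parabolic subgroup with opposite $M\bar N$, and let $\sigma$ be an irreducible admissible representation of $M$. The space $C_c^\infty(\bar N,\sigma)$ of functions in $\mathrm{Ind}_P^G\sigma$ supported in $P\bar N$ is irreducible under $M\bar N$, and it generates $\mathrm{Ind}_P^G\sigma$. If $P=Q_k$, then $O_k(C_c^\infty(\bar N_k,\sigma))\cong\sigma$.*

*Proof.* A nonzero subrepresentation contains a nonzero function supported in some compact open subgroup $N_1\subset\bar N$. By (F1) it contains $1_{N_1}\otimes v$ for some $v\ne0$. The centre of $M$ acts on $\sigma$ by scalars and shrinks $N_1$ arbitrarily, so the subrepresentation contains $C_c^\infty(\bar N)\otimes v$. Applying $M$ gives everything.

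The space generates $\mathrm{Ind}_P^G\sigma$ because the translates of the open set $P\bar N$ cover $G$.

For the last claim, send an $N_0$-fixed $f$ to $\sum_{u\in\bar N_k/N_0}f(u)$. This map is compatible with traces and with $L_k$. It is bijective on $O_k$, because the trace of $f$ to a large $N_1$ is $1_{N_1}$ times this sum. ∎

## 3. The key step

For any representation $\tau$ of $L_k$, the central element $z_k\in L_k$ acts on the values of functions in $\mathrm{Ind}_{Q_k}^G\tau$. This gives a $G$-automorphism, which we denote by $z$.

**Proposition 2.** *Let $\pi$ be a cuspidal atom of $G$, let $0<k<m$, and let $\tau$ be any representation of $L_k$. Let $Y\subset \mathrm{Ind}_{Q_k}^G\tau$ be a subrepresentation with $zY\subset Y$. If $\varphi:Y\to\pi$ is a $G$-map with $\varphi z=\lambda\varphi$ for some $\lambda\in C^\times$, then $\varphi(Y^I)=0$.*

*In particular, if $z_k$ acts on $\tau$ by a scalar, then $\pi$ does not embed in $\mathrm{Ind}_{Q_k}^G\tau$.*

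### Hecke operators

Extend the standard basis of the right $D$-space $D^m$ to vectors $e_j$ $(j\in\mathbb Z)$ by $e_{j+m}=e_j\varpi^{-1}$. The group $\widetilde W$ of monomial matrices with entries in $\varpi^{\mathbb Z}$ permutes the $e_j$. This identifies it with the group of bijections of $\mathbb Z$ that commute with $j\mapsto j+m$. It also acts on $\mathbb Z/m$, which we identify with $\{1,\dots,m\}$.

An *inversion* of $x\in\widetilde W$ is a pair $a<b$ with $x(a)>x(b)$. The length $\ell(x)$ is the number of inversions modulo translation by $m$. Regard $S$ as a periodic subset of $\mathbb Z$. Then $z_S^n$ adds $ndm$ to the elements of $S$ and fixes the other integers, so its inversions are the pairs
$$(a,b)\quad\text{with}\quad a\in S,\quad b\notin S,\quad 0<b-a<ndm. \tag{1}$$

On the $I$-fixed vectors of any representation of $G$, put $T_gv=\sum_{g'\in IgI/I}g'v$. The Iwahori–Matsumoto braid relations [V3, I] say that $T_{xy}=T_xT_y$ whenever $\ell(xy)=\ell(x)+\ell(y)$. This length condition holds exactly when every inversion of $y$ is an inversion of $xy$. The diagonal group $(\mathfrak o^\times)^m$ normalizes $I$ and acts on $I$-fixed vectors through $(\kappa^\times)^m$. We call it the *torus*.

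For $1\le i\le m$, let $s_i$, $u_i(\alpha)$ and $\delta_i(\alpha)$ fix the $e_j$ with $j\not\equiv i,i+1$, and act on $(e_i,e_{i+1})$ by
$$s=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad u(\alpha)=\begin{pmatrix}1&\alpha\\0&1\end{pmatrix},\qquad \delta(\alpha)=\begin{pmatrix}\alpha&0\\0&-\alpha^{-1}\end{pmatrix}.$$
For $\alpha\in\mathfrak o^\times$, direct multiplication gives
$$u(\alpha)\,s=s\,u(\alpha^{-1})\,s\cdot\delta(\alpha)\,u(\alpha^{-1}). \tag{2}$$
Summing over representatives in $\mathfrak o$, put
$$T_i=T_{s_i}=\sum_{\alpha\in\kappa}u_i(\alpha)s_i,\qquad c_i=\sum_{\alpha\in\kappa^\times}\delta_i(\alpha),\qquad T_i^*=T_i-c_i .$$
By (2), every $I$-fixed vector $v$ satisfies
$$s_iT_iv=v+\sum_{\alpha\in\kappa^\times}u_i(\alpha^{-1})\,s_i\,\delta_i(\alpha)v. \tag{3}$$
Apply $\sum_{\beta\in\kappa} u_i(\beta)$ to (3). Since $|\kappa|=0$ in $C$, we get $T_i^2=T_ic_i$. Also $T_ic_i=c_iT_i$, because $s\delta(\alpha)s=\delta(-\alpha^{-1})$. Hence $T_i^*T_i=0$.

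**Lemma 3.** *Let $\pi$ be a cuspidal atom of $G$, with $m\geq 2$. Every nonzero subspace of $\pi^I$ that is stable under all $T_g$ contains a vector $v\neq0$ with the following properties.*

1. *For each $i$, the vector $v$ is an eigenvector of $T_i$ and of $T_i^*$, and at least one of the two kills it.*
2. *Some $T_i$ kills $v$, and some $T_j^*$ kills $v$.*

*Proof.* Take a torus eigenvector $v_0$ in the subspace, and put $N_0=I\cap\bar N_S$. By the Iwahori decomposition, $T_{z_S^n}v_0$ is $z_S^n$ applied to the trace of $v_0$ from $N_0$ to $z_S^{-n}N_0z_S^n$. The group $\bar N_S$ is conjugate to $\bar N_{|S|}$ and $\pi$ is an atom. So we can fix $n$ with $T_{z_S^n}v_0=0$ for all $S$.

For $x\in\widetilde W$, let $e(x)$ be the difference between the largest and the smallest of the $m$ numbers $x(j)-j$. Every inversion $(a,b)$ has $b-a<e(x)$, so $\ell(x)\le m\,e(x)$. If $\ell(x)$ is large, these $m$ numbers therefore have a gap of size at least $ndm$. That is, there is an $S$ with
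$$x(a)-a\ \ge\ x(b)-b+ndm\qquad(a\in S,\ b\notin S).$$
Every pair in (1) is then an inversion of $x$. By the braid relations, $T_xv_0=0$.

We can thus choose $x$ of maximal length with $v:=T_xv_0\ne0$. This vector is again a torus eigenvector, hence an eigenvector of each $c_i$. If $\ell(s_ix)>\ell(x)$, then $T_iv=0$ by maximality. Otherwise $v=T_iT_{s_ix}v_0$, so $T_i^*v=0$. This proves the first property. The case $\ell(s_ix)>\ell(x)$ occurs for some $i$, because $x^{-1}$ is not a decreasing function on $\mathbb Z$.

Suppose finally that no $T_i^*$ kills $v$. Then $T_iv=0$ and $c_iv\ne0$ for all $i$. A nontrivial character of $\kappa^\times$ has sum zero, so $\delta_i(\alpha)v=\varepsilon_iv$ with $\varepsilon_i$ independent of $\alpha$. Now (3) reads $0=v-\varepsilon_is_iv$. Hence $v$ is fixed by all conjugates of $I$ under $\langle s_1,\dots,s_m\rangle$.

This group contains every $\mathrm{diag}(\varpi^{n_1},\dots,\varpi^{n_m})$ with $\sum n_j=0$. So $v$ is fixed by all root groups. By (F3) and Schur's lemma, $\pi$ is a character, which is a contradiction. ∎

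**Lemma 4.** *Let $0<k<m$ and $n=m!$. There is an operator $h$, a polynomial in the $T_g$, such that:*

1. *$h$ kills every vector $v$ as in Lemma 3;*
2. *$h-z^n$ is nilpotent on $X=(\mathrm{Ind}_{Q_k}^G\tau)^I$, for every $\tau$.*

*Proof.* For each $S$ with $|S|=k$, choose a reduced expression
$$z_S^n=\omega\, s_{i_r}\cdots s_{i_1},$$
where $\omega$ is the scalar matrix $\varpi_F^{-nk/m}$. By (1), $r=ndk(m-k)\ge m!$.

Put $x_j=s_{i_j}\cdots s_{i_1}$. Picture labels $1,\dots,m$ on the cycle $\mathbb Z/m$, with label $a$ in position $x_j(a)$ at time $j$. Step $j$ swaps a label $a_j$ in position $i_j$ with a label $b_j$ in position $i_j+1$. A reduced expression performs each inversion once. So by (1) we always have $a_j\in S$ and $b_j\notin S$, and every such pair of labels occurs. Define
$$T^{(j)}=\begin{cases}T_{i_j}&\text{if }a_j>b_j,\\ T_{i_j}^*&\text{if }a_j<b_j,\end{cases}\qquad h_S=\omega\,T^{(r)}\cdots T^{(1)},\qquad h=\sum_{|S|=k}h_S .$$

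*Proof of 1.* Orient the $i$-th edge of the cycle from $i$ to $i+1$ if $T_iv\ne0$, and from $i+1$ to $i$ if $T_i^*v\ne0$. Delete it if both vanish. By Lemma 3 this is well defined and there is no directed cycle. So there is a function $\phi:\mathbb Z/m\to\mathbb R$ that increases strictly along each arrow.

Suppose $h_Sv\ne0$. Then every $T^{(j)}v$ is nonzero, so at each step the larger of the two labels moves along an arrow. Hence $\sum_{a=1}^m a\,\phi(x_j(a))$ increases strictly with $j$. This gives $r+1>m!$ distinct arrangements of $m$ labels, which is impossible.

*Proof of 2.* For $y\in\widetilde W$, put $R(y)=y^{-1}\{1,\dots,k\}\subset\mathbb Z/m$. By the Iwasawa and Bruhat decompositions, $G$ is the union of the double cosets $Q_kyI$, and these are classified by $R(y)$. Decomposing by support gives $X=\bigoplus_{|R|=k}X_R$. Each $X_R$ is stable under $z$ and under the $c_i$. For $f\in X$,
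$$(T_if)(y)=\begin{cases}0& \text{if } i\in R(y),\ i+1\notin R(y),\\ f(ys_i)+(c_if)(y)& \text{if } i\notin R(y),\ i+1\in R(y),\\ \sum_\alpha\tau(yu_i(\alpha)y^{-1})f(ys_i)&\text{otherwise.}\end{cases}$$
In the first case $yu_i(\alpha)y^{-1}$ lies in the unipotent radical of $Q_k$, so the $|\kappa|$ terms of the sum are equal. In the second case $ys_iu_i(\alpha^{-1})s_iy^{-1}$ lies in that radical, and we apply (2). In the third case $yu_i(\alpha)y^{-1}\in L_k$.

For $f\in X_R$ this gives three rules.

- (i) If $R$ contains both or neither of $i$ and $i+1$, then $T_if$ and $T_i^*f$ lie in $X_R$.
- (ii) If $i\in R$ and $i+1\notin R$, then $T_if\in X_{s_iR}$, with $(T_if)(y)=f(ys_i)$ for all $y\in\widetilde W$. The vector $T_i^*f$ has the extra term $-c_if\in X_R$.
- (iii) If $i\notin R$ and $i+1\in R$, then $T_if=c_if\in X_R$ and $T_i^*f=0$.

Expand $T^{(j)}\cdots T^{(1)}f$ by these rules. To a term in $X_R$ at time $j$, attach the set of labels $S'=x_j^{-1}R$, and call the sum of its elements the *weight* of the term.

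The set $S'$ can change at step $j$ in only two ways. In the extra term of (ii), $a_j$ is replaced by $b_j$; this requires $T^{(j)}=T^*_{i_j}$, so $b_j>a_j$. In (iii), $b_j$ is replaced by $a_j$; a nonzero term requires $T^{(j)}=T_{i_j}$, so $a_j>b_j$. Thus every change raises the weight.

Since $x_r$ acts trivially on $\mathbb Z/m$, the operator $h_S$ is triangular for the weight. Its diagonal part on $X_{S'}$ comes from the term in which the label set never changes.

If $S'\ne S$, some step has $a_j\in S\setminus S'$ and $b_j\in S'\setminus S$. That step falls under (iii), so the diagonal part is zero. If $S'=S$, every step falls under (ii). The diagonal part then sends $f$ to the function
$$y\longmapsto f(yz_S^n)=f(z_k^ny)=(z^nf)(y)\qquad(R(y)=S).$$
Summing over $S$, we see that $h-z^n$ strictly raises the weight. So it is nilpotent. ∎

*Proof of Proposition 2.* The space $\varphi(Y^I)$ is stable under all $T_g$, and $h-\lambda^n$ is nilpotent on it by Lemma 4(2). So $h$ is injective on it. By Lemma 3 and Lemma 4(1), the space is zero. For the last assertion, take $Y=\pi$ and $\varphi=\mathrm{id}$. ∎

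## 4. Words

A *word* is a nonempty sequence $\rho=(\rho_1,\dots,\rho_r)$ of atoms, taken up to isomorphism. Let $\rho_i$ be an atom of $G_{n_i}$ and let $m=\sum n_i$. Let $P$ be the standard parabolic subgroup of type $(n_1,\dots,n_r)$. We also write $\rho$ for $\rho_1\boxtimes\dots\boxtimes\rho_r$.

The *breaks* of $\rho$ are the integers $n_1+\dots+n_j$ with $1\le j<r$. Let $A$ be the set of breaks lying between two characters $\chi_n,\chi_{n'}$ with the same $\chi$. For $J\subset A$, let $\rho^J$ be the word obtained by merging $(\chi_n,\chi_{n'})$ into $\chi_{n+n'}$ at each break in $J$. Let $P_J\supset P$ be its parabolic subgroup. Put
$$\Pi(\rho)=\rho_1\times\dots\times\rho_r,\qquad \Pi_J=\Pi(\rho^J)\subset\Pi(\rho),\qquad \pi(\rho)=\Pi(\rho)\Big/\sum_{a\in A}\Pi_{\{a\}} .$$
For example, $\pi(\chi_{n_1},\dots,\chi_{n_r})=\mathrm{St}_P(\chi)$.

Let $A'\subset A$, and cut $\rho$ at all breaks outside $A'$ into words $\rho^{(1)},\dots,\rho^{(t)}$. Exactness and transitivity of induction give
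$$\pi(\rho^{(1)})\times\dots\times\pi(\rho^{(t)})=\Pi(\rho)\Big/\sum_{a\in A'}\Pi_{\{a\}}. \tag{4}$$

Put $W_J=W\cap P_J$, and let $\mathcal W$ be the set of $w\in W$ that are longest in $W_\emptyset w$. Then $G$ is the disjoint union of the *cells* $Pw\bar B$ for $w\in\mathcal W$. Put
$$J(w)=\{a\in A: s_aw<w\},$$
so that $J\subset J(w)$ if and only if $w$ is longest in $W_Jw$.

Let $\Gamma_w$ be the $\bar B$-representation of locally constant $P$-equivariant functions $Pw\bar B\to\rho$ with compact support modulo $P$. Through $u\mapsto wu$, it is the space $C_c^\infty(\bar U_w,\rho)$, where $\bar U_w=\bar U\cap w^{-1}\bar Uw$.

List $\mathcal W=\{w_1,w_2,\dots\}$ in any order refining the Bruhat order. The union of the first $j$ cells is open. The functions supported in it form a $\bar B$-subrepresentation $\mathcal F_j\subset\Pi(\rho)$, and $\mathcal F_j/\mathcal F_{j-1}=\Gamma_{w_j}$.

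**Lemma 5.** *There are subspaces $E_{w_j}\subset\mathcal F_j$ mapping isomorphically onto $\Gamma_{w_j}$ such that, for all $J\subset A$,*
$$\Pi_J=\bigoplus_{J(w)\supset J}E_w .$$
*Consequently the $\mathcal F_j$ induce a filtration of $\pi(\rho)$ whose nonzero quotients are the $\Gamma_w$ with $J(w)=\emptyset$. Moreover $\pi(\rho)\ne0$.*

*Proof.* Let $w\in\mathcal W$ and $J=J(w)$. Since $w$ is longest in $W_Jw$, the open set $\Omega=\bigcup_{x\le w}Bx\bar B$ is left $P_J$-stable, and it contains $P_Jw\bar B$ as a closed subset. For the same reason, $\bar U_w$ also parametrizes $P_J\backslash P_Jw\bar B$. So each element of $\Gamma_w$ extends $P_J$-equivariantly to $P_Jw\bar B$, and from there to an element of $\Pi_J$ supported in $\Omega$. Extending a basis of $\Gamma_w$ in this way defines $E_w\subset\Pi_{J(w)}$. The sum of the $E_w$ is direct.

Now let $J$ be arbitrary, and let $f\in\Pi_J$ lie in $\mathcal F_j$ but not in $\mathcal F_{j-1}$. Being $P_J$-equivariant, $f$ is nonzero on the cell of the longest element $w'\geq w_j$ of $W_Jw_j$. Hence $w'=w_j$, that is, $J\subset J(w_j)$. Subtracting an element of $E_{w_j}\subset\Pi_J$ moves $f$ into $\mathcal F_{j-1}$. The formula follows by induction on $j$.

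Finally, the longest element $w$ of $W_\emptyset$ has $J(w)=\emptyset$. ∎

**Corollary 6.** *The representation (4) has a filtration whose quotients are the $\pi(\rho^J)$ for $J\subset A\setminus A'$, each once. The bottom one is $\pi(\rho^{A\setminus A'})$ and the top one is $\pi(\rho)$.*

*Proof.* Starting from $\sum_{a\in A'}\Pi_{\{a\}}$, add the $\Pi_J$ one at a time, in order of decreasing $|J|$. By Lemma 5, $\Pi_J$ meets the previous sum in
$$\bigoplus_{J(w)\supsetneq J}E_w=\sum_{a\in A\setminus J}\Pi_{J\cup\{a\}}.$$
The quotient of $\Pi_J$ by this subspace is $\pi(\rho^J)$. ∎

**Lemma 7.** *The representation $\mathrm{St}_B(\chi)$ is irreducible and admissible.*

*Proof.* By twisting, assume $\chi=1$. Only $w=1$ has $J(w)=\emptyset$, so Lemma 5 identifies $\mathrm{St}_B(1)$ with $C_c^\infty(\bar U)$. This is irreducible by Lemma 1.

For $f\in\mathrm{Ind}_B^G1$, put
$$[g]_f=\sum_{w\in W}\mathrm{sgn}(w)f(wg).$$
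This depends only on the image of $f$ in $\mathrm{St}_B(1)$. It also determines that image, because $[u]_f=f(u)$ when $u\in\bar U$ and $f$ is supported in $B\bar U$. We show that if $[\,\cdot\,]_f$ vanishes on $K$, then it vanishes on $G$. It follows that $\mathrm{St}_B(1)$ embeds $K$-equivariantly in $C^\infty(K)$, and so is admissible.

Write $[g]_f=[x_1,\dots,x_m]$ in terms of the rows of $g$. The value $f(g)$ depends only on the flag of left subspaces $\langle x_i,\dots,x_m\rangle$. So the symbol is antisymmetric and is unchanged by left scaling of a row. It also satisfies
$$[x_1,x_2,\dots]=[x_1+x_2,x_2,\dots]+[x_1,x_1+x_2,\dots]. \tag{5}$$
To see this, pair the terms that differ by exchanging $x_1$ and $x_2$. Once the plane $\langle x_1,x_2\rangle$ and the places of the other rows are fixed, the flag depends only on the later of the two rows. Each pair therefore has the form $\psi(x_2)-\psi(x_1)$ for a function $\psi$ on the nonzero vectors of that plane, and (5) follows.

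Now scale the rows into $\mathfrak o^m$, and let $c$ be the length of $\mathfrak o^m/\sum\mathfrak ox_i$. If $c=0$, then $g\in K$. Otherwise the rows are dependent modulo $\varpi$. After permuting them and scaling by units, we have $x_1+\dots+x_l\in\varpi\mathfrak o^m$ for some $l\geq1$.

If $l=1$, replacing $x_1$ by $\varpi^{-1}x_1$ lowers $c$. If $l>1$, both symbols on the right of (5) have the same $c$ and a dependence involving $l-1$ rows. Induction on $(c,l)$ finishes the proof. ∎

**Corollary 8.** *Every $\pi(\rho)$ is admissible. Unless $\rho$ is a single cuspidal atom or $(\chi_1,\dots,\chi_1)$, the representation $\pi(\rho)$ embeds in some $\mathrm{Ind}_{Q_k}^G\tau$ with $z_k$ acting on $\tau$ by a scalar.*

*Proof.* Form $\tilde\rho$ by splitting each character $\chi_n$ in $\rho$ into $n$ copies of $\chi_1$. Then $\rho=\tilde\rho^J$ for a subset $J$ of the set $\tilde A$ attached to $\tilde\rho$. Apply Corollary 6 to $\tilde\rho$ with $A'=\tilde A\setminus J$. It embeds $\pi(\rho)$ in a product $\sigma_1\times\dots\times\sigma_t$ of cuspidal atoms and representations $\mathrm{St}_B(\chi)$.

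These factors are irreducible and admissible by Lemma 7. Outside the two excluded cases we have $t\ge2$, and we take $\tau=\sigma_1\boxtimes(\sigma_2\times\dots\times\sigma_t)$. ∎

**Lemma 9.** *We have $O_k(\Gamma_w)=0$ unless $k$ is a break of $\rho$ and $w\in L_k$.*

*Proof.* Write $N=\bar N_k=H\times H'$, where $H=N\cap w^{-1}Pw$ and $H'\subset\bar U_w$ is the product of the remaining root groups. The group $H$ acts on $\rho$ through $wHw^{-1}=\bar N_S\cap P$, where $S=w\{1,\dots,k\}$. There are three cases.

- Some block of $P$ meets both $S$ and its complement. The root groups of $\bar N_S$ in that block form a conjugate of some $\bar N_l\subset G_{n_i}$. Since $\rho_i$ is an atom, (O2) gives $O_H(\rho)=0$.
- Some $a\notin S$ lies in an earlier block than some $b\in S$. Then $U_{ab}\subset\bar N_S\cap P$ acts trivially on $\rho$, so $O_H(\rho)=0$ by (O1) and (O2).
- Otherwise $S$ is a union of initial blocks. Then $k$ is a break and $w\in L_k$.

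So assume $O_H(\rho)=0$, and let $f\in\Gamma_w$. Its restriction to $wN$ lies in the $N$-representation $C_c^\infty(H',\rho)$, which under $H$ is a sum of copies of $\rho$. By (O2), some trace of $f$ vanishes on $PwN$.

The group $\bar B$ normalizes $N$. Applying the same argument to the $\bar B$-translates of $f$, we find that on each $N$-orbit in $P\backslash Pw\bar B$ some trace of $f$ vanishes. By smoothness that trace vanishes on an $N$-stable open neighbourhood of the orbit, and so do all later traces. Finitely many such neighbourhoods cover the support of $f$. Hence some trace of $f$ is zero. ∎

## 5. The classification

**Proposition 10.** *Every $\pi(\rho)$ is irreducible. If $k$ is a break, cutting $\rho$ into $\rho'$ and $\rho''$, then*
$$O_k(\pi(\rho))\cong\pi(\rho')\boxtimes\pi(\rho'').$$
*If $k$ is not a break, then $O_k(\pi(\rho))=0$.*

*Proof.* We use induction on $m$, and write $\pi=\pi(\rho)$. If $k$ is not a break, then $O_k(\pi)=0$ by Lemmas 5 and 9 and left exactness.

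Let $k$ be a break. By induction, Corollary 8 and (F2), the representation $\tau=\pi(\rho')\boxtimes\pi(\rho'')$ is irreducible and admissible. By (4), $\pi$ is a nonzero quotient of $\mathrm{Ind}_{Q_k}^G\tau$. By Lemma 1, $C_c^\infty(\bar N_k,\tau)$ therefore maps isomorphically onto a subspace $\pi^\circ\subset\pi$, which is irreducible under $L_k\bar N_k$ and generates $\pi$.

The cells with $w\in L_k$ have union $Q_k\bar N_k$, and we may list them first. Then $\pi^\circ$ is a step of the filtration in Lemma 5, and Lemma 9 gives $O_k(\pi/\pi^\circ)=0$. Hence $O_k(\pi)=O_k(\pi^\circ)\cong\tau$. Moreover, a subrepresentation $\pi'\subset\pi$ with $O_k(\pi')\ne0$ cannot embed in $\pi/\pi^\circ$. It therefore meets $\pi^\circ$, and so equals $\pi$.

Now let $\pi'\subset\pi$ be an irreducible subrepresentation; one exists because $\pi$ is admissible. We have just shown that $\pi'=\pi$ unless $\pi'$ is an atom. The case $r=1$ is trivial, and the case $\rho=(\chi_1,\dots,\chi_1)$ is Lemma 7. In the remaining cases, Corollary 8 and Proposition 2 show that $\pi'$ is not a cuspidal atom.

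It remains to exclude the possibility that $\pi'$ is a character $\chi_m$ when $r\ge2$. By Lemma 5, such a $\pi'$ embeds in some $\Gamma_w$ with $J(w)=\emptyset$. Its image consists of constant functions on $\bar U_w$ with compact support. So $\bar U_w=1$, and $w$ is the longest element of $W$. Thus $A=J(w)=\emptyset$ and $\pi=\Pi(\rho)$. Frobenius reciprocity now gives $\rho_i=\chi_{n_i}$ for all $i$. This contradicts $A=\emptyset$. ∎

**Proposition 11.** *The map $\rho\mapsto\pi(\rho)$ is a bijection from words of total size $m$ to isomorphism classes of irreducible admissible representations of $G_m$. For $m\ge2$, the supercuspidal representations are exactly the cuspidal atoms.*

*Proof.* By Proposition 10, $\pi(\rho)$ determines the breaks of $\rho$. If there are none, then $\rho$ consists of the atom $\pi(\rho)$. Otherwise $\pi(\rho)$ determines $\pi(\rho')$ and $\pi(\rho'')$. Injectivity follows by induction on $m$.

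Let $\pi$ be irreducible and admissible. By Input A and induction on $m$, it is a quotient of some $\Pi(\rho)$. Choose such a word $\rho$ with as few letters as possible. Each $\Pi_{\{a\}}$ comes from a shorter word, so it maps to zero in $\pi$. Hence $\pi$ is a quotient of the irreducible representation $\pi(\rho)$, and $\pi\cong\pi(\rho)$.

A proper parabolic induction of an irreducible admissible representation is thus a quotient of some $\Pi(\rho)$ with $r\ge2$. By Corollary 6, its irreducible subquotients are among the $\pi(\rho^J)$. If $\rho^J$ has one letter, that letter is a character. By injectivity, no cuspidal atom occurs, so cuspidal atoms are supercuspidal.

Conversely, for $r\ge2$ the representation $\pi(\rho)$ is a quotient of $\Pi(\rho)$, and for $m\ge2$ a character $\chi_m$ embeds in $\mathrm{Ind}_B^G\chi_m$. Neither is supercuspidal. ∎

*Proof of parts 1 and 2 of the Theorem.* By Proposition 11, the cuspidal atoms are the representations of types (a) and (b). Cut a word $\rho$ at all breaks outside $A$. Each piece is either a cuspidal atom or a maximal run of characters with the same $\chi$, and a run gives a representation $\mathrm{St}_P(\chi)$.

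So cutting produces a standard sequence, and every standard sequence arises in this way. By (4) with $A'=A$, its product is $\pi(\rho)$. Parts 1 and 2 are now Proposition 11. ∎

Corollary 6 also lists the composition factors of any product of irreducible admissible representations, and shows that each has multiplicity one.

## 6. Supersingular representations

Let $m\ge2$, let $V$ be an irreducible representation of $K$, and let $0<k<m$.

**Input B** ([HV, §2, Proposition 4.5, and the injectivity statement in Theorem 1.2]). *The Satake transform from $G$ to $L_k$ is the localization of $\mathrm{End}_G(\mathrm{ind}_K^GV)$ at a central element $\Theta_k$, whose transform is the action of $z_k$. It has the following properties.*

1. *We have $\psi\Theta_k=z\psi$ for every $G$-map $\psi:\mathrm{ind}_K^GV\to\mathrm{Ind}_{Q_k}^G\tau$.*
2. *The localization $(\mathrm{ind}_K^GV)[\Theta_k^{-1}]$ embeds in $\mathrm{Ind}_{Q_k}^G\tau_V$, with $\Theta_k$ acting as $z$. Here $\tau_V=\mathrm{ind}_{L_k\cap K}^{L_k}V_{N\cap K}$, where $N$ is the unipotent radical of $Q_k$.*

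An irreducible admissible $\pi$ is *supersingular* if, for all $V$, the space $\mathrm{Hom}_G(\mathrm{ind}_K^GV,\pi)$ vanishes after localization along the Satake transform to any proper standard Levi subgroup [HV; Ly, §3.5.2]. This space is finite-dimensional, and Satake transforms are transitive. So the condition says that no $\Theta_k$ has a nonzero eigenvalue on it.

*Proof of part 3 of the Theorem.* Let $\pi$ be supercuspidal, hence a cuspidal atom. Suppose that a nonzero $\varphi:\mathrm{ind}_K^GV\to\pi$ satisfies $\varphi\Theta_k=\lambda\varphi$ with $\lambda\ne0$. Then $\varphi$ extends to
$$Y=(\mathrm{ind}_K^GV)[\Theta_k^{-1}]\subset\mathrm{Ind}_{Q_k}^G\tau_V,$$
and the extension satisfies $\varphi z=\lambda\varphi$. Since $\varphi$ is injective on $V$ and $V^I\ne0$, we have $\varphi(Y^I)\ne0$. This contradicts Proposition 2. So $\pi$ is supersingular.

Now let $\pi$ be irreducible admissible and not supercuspidal. By Corollary 8 there are two cases.

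Suppose first that $\pi$ embeds in $\mathrm{Ind}_{Q_k}^G\tau$, with $z_k$ acting on $\tau$ by a scalar $\lambda\ne0$. Choose any irreducible $K$-subrepresentation $V\subset\pi$. By Input B(1), $\Theta_k$ acts on the nonzero space $\mathrm{Hom}_G(\mathrm{ind}_K^GV,\pi)$ by $\lambda$.

Otherwise $\pi=\mathrm{St}_B(\chi)$. Put $K_1=1+\varpi M_m(\mathfrak o)$. The map $(\mathrm{Ind}_B^G\chi_m)^{K_1}\to\pi$ is nonzero, because $BK_1\subset B\bar U$. It factors through the twist by $\chi_m$ of the Steinberg module of the finite group $\mathrm{GL}_m(\kappa)$. In characteristic $p$ that module is irreducible and projective [CE, Ch. 6].

Hence some irreducible $K$-subrepresentation $V\subset\mathrm{Ind}_B^G\chi_m$ has nonzero image in $\pi$. Write $\mathrm{Ind}_B^G\chi_m=\mathrm{Ind}_{Q_1}^G\tau$; then $z_1$ acts on $\tau$ by a nonzero scalar. By Input B(1), the composite $\mathrm{ind}_K^GV\to\mathrm{Ind}_B^G\chi_m\to\pi$ is an eigenvector of $\Theta_1$ with nonzero eigenvalue.

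In both cases $\pi$ is not supersingular. ∎
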